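\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\map}{\mathrm{map}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short Proofs for Topological Equivalences of E-infinity Differential Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bay{\i}nd{\i}r showed that $E_\infty$ topologically equivalent $E_\infty$ DGAs need not be quasi-isomorphic, that they are quasi-isomorphic when co-connective, and that over $\F_p$ they are $H_\infty$ equivalent when their first homology vanishes. His proofs use obstruction spectral sequences and Steinberger's calculation of the Dyer--Lashof operations on the dual Steenrod algebra.

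We prove all three results without either tool. The main step evaluates a single power operation on a Moore space and concludes that there is at most one $H_\infty$ map from $H\F_p$ to an $H_\infty$ ring spectrum with trivial first homotopy group.
\end{abstract}

\maketitle

\section{Introduction}

Dugger and Shipley discovered that passing from a differential graded algebra (DGA) to its underlying ring spectrum can lose information \cite{DS}. Bay{\i}nd{\i}r studied how much is lost in the commutative setting \cite{B1}. For a commutative ring $R$, the Quillen equivalences of Richter and Shipley \cite{RS} assign a commutative $HR$--algebra $HX$ to each $E_\infty$ $R$--DGA $X$, and quasi-isomorphism classes correspond to weak equivalence classes. Forgetting down to the sphere spectrum $\Sp$ gives a coarser relation.

\begin{definition}[\cite{B1}]
An \textit{$E_\infty$ topological equivalence} between $E_\infty$ $R$--DGAs $X$ and $Y$ is an equivalence $HX\simeq HY$ of commutative $\Sp$--algebras.
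\end{definition}

There are three main results in \cite{B1}, and we reprove each of them. The first is that the new relation is strictly coarser, even over a field.

\begin{theorem}[{\cite[Section 5]{B1}}]\label{thm examples}
Let $R$ be $\Z$, or $\F_p$ for any prime $p$. There are $E_\infty$ topologically equivalent $E_\infty$ $R$--DGAs that are not quasi-isomorphic. For $R=\F_p$ they can be chosen so that no isomorphism of their homology rings preserves Dyer--Lashof operations.
\end{theorem}

The other two results restrict such examples. Co-connective means that the homology vanishes in positive degrees.

\begin{theorem}[{\cite[Theorem 1.3]{B1}}]\label{thm coconnective}
Let $m\neq\pm1$ be an integer, possibly zero. If two co-connective $E_\infty$ $\Z/(m)$--DGAs are $E_\infty$ topologically equivalent, then they are quasi-isomorphic over $\Z/(m)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{B1}}]\label{thm DL}
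An $E_\infty$ topological equivalence between $E_\infty$ $\F_p$--DGAs with trivial first homology gives an equivalence of $H_\infty$ $H\F_p$--algebras, and the isomorphism it induces in homology preserves Dyer--Lashof operations.
\end{theorem}

Theorem \ref{thm lift} below includes the stronger $H_\infty$ version \cite[Theorem 7.1]{B1}. Both it and the examples over $\Z$ follow from one statement.

\begin{theorem}\label{thm unique}
Let $Y$ be an $H_\infty$ $\Sp$--algebra with $\pi_1Y=0$. Then any two $H_\infty$ maps $H\F_p\to Y$ are homotopic.
\end{theorem}

Our main contribution is a direct proof of Theorem \ref{thm unique}. Since $\pi_1Y=0$, the two maps agree on the degree one class of a mod $p$ Moore space, and therefore on its total $p$th power. That power has two terms, and the ratio of their coefficients is, up to a scalar, the ratio $s/t$ of the standard classes in $H^1(BC_p)$ and $H^2(BC_p)$. A multiplicative operation that fixes $s/t$ has to fix both $s$ and $t$, and these classes detect Milnor's generators of the dual Steenrod algebra.

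Section \ref{sec previous} compares our arguments with earlier ones. Sections \ref{sec cells} and \ref{sec power} collect the standard tools that we use. Section \ref{sec examples} constructs the examples, and Section \ref{sec coconnective} proves Theorem \ref{thm coconnective}. Theorems \ref{thm DL} and \ref{thm unique} are proved in Section \ref{sec DL}, which depends only on Section \ref{sec power}.

\textbf{Notation} We write $H=H\F_p$, and $H_*$, $H^*$ for mod $p$ homology and cohomology. The free commutative $R$--algebra functor is $\Pp_R$. An $H_\infty$ $R$--algebra is an algebra over the induced monad on the homotopy category of $R$--modules, and $\eta_X\co R\to X$ is its unit. The space of commutative $\Sp$--algebra maps is $\map(-,-)$. All constructions are derived, and equalities between maps of spectra hold in the homotopy category. For $p=2$, free graded commutative means polynomial.

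\section{Previous proofs}\label{sec previous}

In \cite{B1}, Theorem \ref{thm DL} is deduced from Steinberger's theorem that the dual Steenrod algebra is generated by its degree one class under products and Dyer--Lashof operations \cite[III.2.2]{BMMS}, together with the classification of $H_\infty$ $H$--algebras by their homotopy operations. Theorem \ref{thm unique} is implicit in that argument. The later work \cite{B2} relies on Steinberger's theorem in the same way. For $E_\infty$ maps one could instead quote the Hopkins--Mahowald theorem that $H$ is the free $E_2$ algebra with $p=0$ \cite[Theorem 5.1]{AB}, but its usual proof rests on the same calculation. We use none of these three results.

The closest precedent for our method is the derivation of Steinberger's formulas at $p=2$ by Bisson and Joyal \cite{BJ}, as streamlined by Wilson \cite[Section 5.3]{W}. They apply naturality of the total square to the generator of $H^1(BC_2)$ and solve the resulting identity of power series for the operations. Baker \cite{Ba} gives related formulas at odd primes. We use the same naturality, but restrict to the $2$--skeleton and impose $\pi_1Y=0$ first. No unknown operation then remains to be solved for, and one argument covers all primes. The last step in Theorem \ref{thm lift} is the idea of Lawson's \cite[Lemma 3]{L}.

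The examples over $\F_p$ in \cite{B1} are made by killing a class in a Postnikov section of $H\wedge H$, and are distinguished by Steinberger's formulas. Ours are different. They are the left and right structures on a smash product, a device that Dugger and Shipley used over $\Z$ \cite{DS}, and they are distinguished by one instance of a Nishida relation, which we check directly. Our examples over $\Z$ are those of \cite{B1}.

Theorem \ref{thm coconnective} is proved in \cite{B1} with the spectral sequence of Johnson and Noel \cite{JN}. A short proof can also be obtained from $E_\infty$ connective covers, as used in \cite[Section 4]{L} and \cite[Remark 1.5]{B1}, and the identification of discrete $E_\infty$ rings with commutative rings \cite[Section 7.1.3]{HA}. We only count dimensions of cells. That technique is standard, and we claim no new idea for this theorem.

\section{Cell attachments for ring spectra}\label{sec cells}

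A map $A\to B$ is $n$--connected if $\pi_i(B,A)=0$ for $i\leq n$. Attaching a $k$--cell to a commutative $\Sp$--algebra $A$ along $\alpha\co S^{k-1}\to A$ means forming the pushout of $\Sp\leftarrow\Pp_\Sp(S^{k-1})\to A$, where the left map is adjoint to zero. Thus an extension of a map $A\to X$ over the cell is a nullhomotopy of the image of $\alpha$.

\begin{lemma}\label{lem cells}
Let $A\to B$ be an $n$--connected map of connective commutative $\Sp$--algebras, with $n\geq0$. Let $X$ be a commutative $A$--algebra with $\pi_iX=0$ for $i>n$. Then the space of extensions of $A\to X$ to $B$ is empty or contractible. It is non-empty if $\pi_nX=0$.
\end{lemma}

\begin{proof}
Suppose that $A\to B$ is $(k-1)$--connected, with $k\geq1$. Attach a $k$--cell for each element of $\pi_k(B,A)$ to obtain $A\to A'\to B$. The usual filtration of $A'$ by powers of the new cells starts at $A$ and has quotients $A\wedge(T^{\wedge j})_{h\Sigma_j}$ for $j\geq1$, where $T$ is a wedge of $k$--spheres. Hence $A\to A'$ is $(k-1)$--connected. Since $\pi_k(A',A)\to\pi_k(B,A)$ is onto, the exact sequence of the triple shows that $A'\to B$ is $k$--connected. Iterating, we build $B$ from $A$ with cells of dimensions $k>n$.

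The space of nullhomotopies of a map $S^{k-1}\to X$ is empty or equivalent to $\Omega^{\infty+k}X$, which is contractible for $k>n$. It is non-empty when $\pi_{k-1}X=0$. Taking products over the cells and the limit over $k$ proves the lemma.
\end{proof}

\section{Power operations and the dual Steenrod algebra}\label{sec power}

Let $s$ generate $H^1(BC_p)$ and put $t=\beta s$, so that $t=s^2$ if $p=2$. The classes $w_{2i}=t^i$ and $w_{2i+1}=st^i$ form a basis of $H^*(BC_p)$. At every prime,
\begin{equation}\label{eq ratio}
t\,w_{p-2}=s\,w_{p-1}.
\end{equation}

\textbf{Steenrod's formula.} Write $DZ=(Z^{\wedge p})_{hC_p}$. An $H_\infty$ $\Sp$--algebra $Y$ has a structure map $\theta\co DY\to Y$. The spectrum $DS^n$ is the Thom spectrum over $BC_p$ of $n$ times the real regular representation. Put $E=DS^{-1}$, and let $U\in H^{-p}(E)$ be its Thom class.

Let $K=S^1\cup_p e^2$ be the Moore space. Its reduced cohomology has a basis $u,v$ in degrees $1$ and $2$, where $u$ restricts to the canonical class of $S^1$ and $v=\pm\beta u$ is pulled back from the canonical class of $S^2$. A class $y\in\widetilde Y^1(K)$ is a map $S^{-1}\wedge K\to Y$. Its total power $P(y)\in Y^0(E\wedge K)$ is the composite
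\[E\wedge K\longrightarrow D(S^{-1}\wedge K)\xrightarrow{Dy}DY\xrightarrow{\ \theta\ }Y,\]
where the first map comes from the diagonal $K\to K^{\wedge p}$. By construction, $H_\infty$ maps commute with $P$. For $Y=H$ we have
\begin{equation}\label{eq steenrod}
P(u)=a\,(w_{p-1}U)\,u+b\,(w_{p-2}U)\,v\qquad\text{with }a,b\in\F_p^\times.
\end{equation}
Indeed, $\theta\circ Du$ is non-zero on the bottom cell, so it generates $H^0(D(S^{-1}\wedge K))\cong\F_p$. The Thom isomorphism therefore takes it to a non-zero multiple of Steenrod's external power of $u$ in $\widetilde H^p(DK)$. The coefficients of $w_{p-1}$ and $w_{p-2}$ in the restriction of that class along the diagonal are non-zero multiples of $u$ and $\beta u$ \cite[Chapter VII]{SE}. These are the identities $\mathcal P^0u=u$ and $\beta\mathcal P^0u=\beta u$, or $\mathrm{Sq}^0u=u$ and $\mathrm{Sq}^1u=\beta u$ for $p=2$.

\textbf{Milnor's generators.} Let $f\co H\to Y$ be a map of homotopy commutative ring spectra. We use $f$ to regard mod $p$ cohomology classes as $Y$--cohomology classes. Since $\F_p$ is a field, the Kronecker pairing is an isomorphism
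\begin{equation}\label{eq kronecker}
Y^*(Z)\cong\mathrm{Hom}_{\F_p}(H_*Z,\pi_*Y),\qquad j\mapsto j_\sharp,
\end{equation}
for every spectrum $Z$. In particular, each element of $Y^*(BC_p)$ is uniquely a series in the $w_i$ with coefficients in $\pi_*Y$, the $Y^*(BC_p)$--module $Y^*(E)$ is free on $U$, and $Y^*(E\wedge K)=Y^*(E)u\oplus Y^*(E)v$.

If $g\co H\to Y$ is a second ring map, then $g_\sharp$ is a ring homomorphism out of $\mathcal A_*=H_*H$. Milnor \cite{M} shows that $\mathcal A_*$ is the free graded commutative algebra on the coefficients of the coaction on $s$ and $t$. With suitable sign conventions, his formulas give
\begin{equation}\label{eq milnor}
\begin{aligned}
g(s)&=s+\sum_{i\geq0}g_\sharp(\tau_i)\,t^{p^i},\qquad
g(t)=t+\sum_{i\geq1}g_\sharp(\xi_i)\,t^{p^i} &&(p\text{ odd}),\\
g(s)&=s+\sum_{i\geq1}g_\sharp(\xi_i)\,s^{2^i} &&(p=2).
\end{aligned}
\end{equation}
The homomorphism $f_\sharp$ is the augmentation $\mathcal A_*\to\F_p\to\pi_*Y$. By \eqref{eq kronecker}, we therefore have $g=f$ as soon as $g_\sharp$ kills the generators appearing in \eqref{eq milnor}.

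\section{Examples of non-trivial $E_\infty$ topological equivalences}\label{sec examples}

Each example consists of two algebra structures on one commutative $\Sp$--algebra, so the corresponding $E_\infty$ DGAs are $E_\infty$ topologically equivalent. Theorems \ref{thm Fp} and \ref{thm Z} thus imply Theorem \ref{thm examples}.

\subsection{Examples in $E_\infty$ $\F_p$--DGAs}

Let $B$ be the commutative $H$--algebra corresponding to $\F_p[x]/(x^{p+1})$, with $|x|=2$ and zero differential. Let $X_1$ and $X_2$ be $H\wedge B$ with the commutative $H$--algebra structures coming from the first and the second factor.

\begin{theorem}\label{thm Fp}
No isomorphism of graded rings $\pi_*X_1\cong\pi_*X_2$ preserves Dyer--Lashof operations. In particular, $X_1$ and $X_2$ are not equivalent, even as $H_\infty$ $H$--algebras.
\end{theorem}

\begin{proof}
Both rings are $H_*B\cong\mathcal A_*\otimes\F_p[x]/(x^{p+1})$. The nilpotent elements of degree $2$ are the multiples of $x$, because $\mathcal A_2=0$ for odd $p$ and $\mathcal A_*$ is polynomial for $p=2$. So every isomorphism preserves the line through $x$. Let $Q$ be the Dyer--Lashof operation on degree $2$ classes defined by a generator of $H_{4p-2}(DS^2)\cong\F_p$. Up to a unit it is $\mathrm Q^2$, or $\mathrm Q^4$ for $p=2$. It suffices to show that $Qx$ vanishes in exactly one of the two algebras.

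In $X_2$ we have $Qx=0$, since $B\to X_2$ is an $H$--algebra map and $\pi_{4p-2}B=0$.

In $X_1$, the class $Qx$ is the image of the generator under the map induced in homology by $h=\theta\circ Dx\co DS^2\to B$. On the bottom cell, $h$ is $x^p$, which is non-zero in $H_*B$. Hence the image of $h^*$ contains the Thom class $V\in H^{2p}(DS^2)$. The complex regular representation is a sum of lines with Chern classes $jt$ for $j\in\F_p$, so this image also contains
\[\mathcal P^1V=\sum_{j\in\F_p}(jt)^{p-1}V=-t^{p-1}V\neq0,\]
where $\mathcal P^1$ means $\mathrm{Sq}^2$ for $p=2$. Thus $h_*$ is non-zero in degree $4p-2$, and $Qx\neq0$.
\end{proof}

\subsection{Examples in $E_\infty$ $\Z$--DGAs}

The next theorem contains \cite[Theorems 5.3 and 5.4]{B1}.

\begin{theorem}\label{thm Z}
Let $X$ be one of the following commutative $H$--algebras:
\begin{enumerate}
\item $H\Z\wedge H$;
\item any $X$ with $\pi_iX=0$ for $i=1$ and for $i>2p^2-4$, and with $\pi_{2p-2}X$ or $\pi_{2p-1}X$ non-zero.
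\end{enumerate}
Then there is a map $j\co H\Z\to X$ of commutative $\Sp$--algebras such that the resulting commutative $H\Z$--algebra is not equivalent to any commutative $H$--algebra. In case \textup{(1)}, we may take $j$ to be the inclusion of the first factor.
\end{theorem}

\begin{proof}
Recall that $H_*H\Z$ is free graded commutative on one generator in each of the degrees $2p-2$ and $2p-1$ and further generators of degree at least $2p^2-2$. In particular, $\pi_1X=0$ in both cases.

Suppose that the algebra defined by $j$ is equivalent to a commutative $H$--algebra. Then $j$ factors through an $H_\infty$ map $H\to X$, and this map is $\eta_X$ by Theorem \ref{thm unique}. So $j_\sharp\co H_*H\Z\to\pi_*X$ vanishes in positive degrees. It therefore suffices to find a $j$ for which $j_\sharp$ does not.

In case (1), the given $j$ has $j_\sharp$ an isomorphism. In case (2), the two lowest generators give a map of commutative $H$--algebras
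\[F=\Pp_H(\Sigma^{2p-2}H\vee\Sigma^{2p-1}H)\longrightarrow H\wedge H\Z.\]
The ring $\pi_*F$ is free graded commutative on the two fundamental classes and the admissible operations of sufficient excess on them \cite[IX.2.1]{BMMS}. The lowest such operation is $\beta\mathrm Q^p$ on the first class ($\mathrm Q^3$ for $p=2$), in degree $2p^2-3$. The displayed map is therefore bijective on homotopy below degree $2p^2-3$ and surjective in that degree. By Lemma \ref{lem cells} with $n=2p^2-3$, every commutative $H$--algebra map $F\to X$ extends to $H\wedge H\Z$. Extend one that is non-zero on a fundamental class, and let $j$ be the adjoint of the extension.
\end{proof}

\section{Proof of Theorem \ref{thm coconnective}}\label{sec coconnective}

\begin{proof}[Proof of Theorem \ref{thm coconnective}]
Let $X$ and $Y$ be co-connective commutative $H\Z/(m)$--algebras, and let $\varphi\co X\to Y$ be an equivalence of commutative $\Sp$--algebras. The unit $\Sp\to H\Z/(m)$ is $0$--connected. By Lemma \ref{lem cells}, the space $\map(H\Z/(m),Y)$, which contains $\eta_Y$, is contractible. A path in it from $\varphi\eta_X$ to $\eta_Y$ makes $\varphi$ an equivalence under $H\Z/(m)$, that is, an equivalence of commutative $H\Z/(m)$--algebras.
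\end{proof}

\section{Proof of Theorem \ref{thm DL}}\label{sec DL}

Maps of $H_\infty$ $H$--algebras preserve Dyer--Lashof operations. Hence Theorem \ref{thm DL} and \cite[Theorem 7.1]{B1} follow by taking $\varphi$ to be an equivalence in the next statement.

\begin{theorem}\label{thm lift}
Let $X$ and $Y$ be $H_\infty$ $H$--algebras with $\pi_1Y=0$. Every map $\varphi\co X\to Y$ of $H_\infty$ $\Sp$--algebras underlies a map of $H_\infty$ $H$--algebras.
\end{theorem}

\begin{proof}
Theorem \ref{thm unique} gives $\varphi\eta_X=\eta_Y$. Since $\varphi$ is multiplicative, it commutes with the action of $H$ up to homotopy. Write $X\simeq H\wedge W$ as an $H$--module, with $W$ a wedge of spheres. Then $\varphi$ is homotopic to the $H$--module map that extends $\varphi|_W$, and we replace $\varphi$ by this map.

It remains to compare the two $H$--module maps $\Pp_HX\to X\to Y$ and $\Pp_HX\to\Pp_HY\to Y$. As $\Pp_HX\simeq H\wedge\Pp_\Sp W$, it suffices to compare them on $\Pp_\Sp W$. They agree there because $\Pp_\Sp W\to\Pp_HX$ factors through $\Pp_\Sp X$ and $\varphi$ is a map of $H_\infty$ $\Sp$--algebras.
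\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unique}]
Let $f,g\co H\to Y$ be $H_\infty$ maps. As in Section \ref{sec power}, we omit $f$ from the notation for cohomology classes.

The kernel of the restriction $\widetilde Y^1(K)\to\widetilde Y^1(S^1)$ is a quotient of $\widetilde Y^1(S^2)=\pi_1Y=0$. Since $f$ and $g$ are unital, this gives $g(u)=u$. Unitality also gives $g(v)=v$, because $v$ comes from $S^2$. Both maps commute with $P$, so they take the class \eqref{eq steenrod} to the same element of $Y^0(E\wedge K)$. Comparing the coefficients of $u$ and $v$, we get
\[g(w_{p-1}U)=w_{p-1}U,\qquad g(w_{p-2}U)=w_{p-2}U.\]
Now apply $g$ to the relation $t\cdot w_{p-2}U=s\cdot w_{p-1}U$ given by \eqref{eq ratio}, and cancel $U$:
\begin{equation}\label{eq key}
g(t)\,w_{p-2}=g(s)\,w_{p-1}.
\end{equation}

For $p=2$, this says $g(s)^2=g(s)s$. By \eqref{eq milnor}, $g(s)$ is $s$ times a unit, so it can be cancelled. Hence $g(s)=s$, and every $g_\sharp(\xi_i)$ vanishes.

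For odd $p$, cancelling $t^{(p-3)/2}$ in \eqref{eq key} leaves $g(t)s=g(s)t$. By \eqref{eq milnor}, this reads
\[\sum_{i\geq1}g_\sharp(\xi_i)\,s\,t^{p^i}=\sum_{i\geq0}g_\sharp(\tau_i)\,t^{p^i+1}.\]
The monomials on the two sides are distinct basis elements, so all the coefficients vanish.

In both cases $g_\sharp$ kills Milnor's generators, and therefore $g=f$.
\end{proof}

\begin{remark}
The hypothesis $\pi_1Y=0$ was used only to obtain $g(u)=f(u)$. So for arbitrary $H_\infty$ $H$--algebras $X$ and $Y$, an $H_\infty$ $\Sp$--algebra map $\varphi\co X\to Y$ underlies an $H_\infty$ $H$--algebra map if and only if $\varphi\eta_X(u)=\eta_Y(u)$ in $\widetilde Y^1(K)$.
\end{remark}

\end{document}
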